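\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem*{maintheorem}{Main Theorem}
\newtheorem*{dichotomy}{Dichotomy Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\newword}[1]{\textbf{#1}}
\newcommand{\CLF}{\mathrm{CLF}}
\newcommand{\cd}{\mathrm{cd}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}

\title[Conjugator Length and Algebraic Slopes]{Conjugator Length in Thompson Groups with Algebraic Slopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F_\beta$ be the analog of Thompson's group $F$ whose slopes are powers of $\beta$. We prove that if $\beta$ is a Pisot number of degree $d$ and norm $N(\beta)$, then the conjugator length function of $F_\beta$ grows like $n^\delta$, where $\delta=d+\log|N(\beta)|/\log\beta$. These exponents include every integer greater than one and are dense in $[2,\infty)$. We also prove that a finitely generated Thompson group $F(P)$ with algebraic slopes has polynomially bounded conjugator length if and only if its slope group $P$ is generated by a Pisot or Salem number. In all other cases, including Stein's group $F_{2,3}$, the growth is at least exponential.
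\end{abstract}

\maketitle

Let $G$ be a finitely generated group with word length $\ell$. For conjugate elements $f,g\in G$, the \newword{conjugator distance} $\cd(f,g)$ is the least length of an element $k$ with $kf=gk$. The \newword{conjugator length function} of $G$ is
\[
\CLF(n)=\max\{\cd(f,g)\mid f,g\text{ are conjugate and }\ell(f)+\ell(g)\leq n\}.
\]
Its growth type does not depend on the generating set. It plays the role for the conjugacy problem that the Dehn function plays for the word problem; see the survey of Bridson, Riley, and Sale~\cite{BRS}.

Much recent work asks which functions arise in this way. Bridson and Riley obtained every polynomial degree using nilpotent groups~\cite{BR1}, and a dense set of exponents in $[2,\infty)$ using groups built from snowflake groups~\cite{BR2}. Gillis and Wagner realized many more functions using $S$-machines~\cite{GW}, and the question for finitely generated groups is studied in~\cite{GMO,Van}. As far as we know, the existing examples with non-integer exponents were all designed for the purpose. Here we find such exponents in a classical family of groups.

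Given a nontrivial multiplicative group $P$ of positive reals, let $F(P)$ be the group of increasing piecewise-linear homeomorphisms of $[0,1]$ with slopes in $P$ and finitely many breakpoints, all in the ring $\Z[P]$. These groups were studied by Bieri and Strebel~\cite{BiSt}. We write $F_\beta$ when $P$ is generated by a single number $\beta>1$. Thus $F_2$ is Thompson's group $F$, the golden ratio gives Cleary's group~\cite{Cleary,BNR}, and $P=\langle 2,3\rangle$ gives Stein's group $F_{2,3}$~\cite{Stein}. Belk and Matucci~\cite{BeMa} proved that $F$ has quadratic conjugator length, and noted that their proof extends to all integers~$\beta$.

An algebraic integer $\beta>1$ is a \newword{Pisot number} if its other conjugates lie in the open unit disk. It is a \newword{Salem number} if they lie in the closed unit disk and at least one lies on the circle. Our main result is as follows.

\begin{maintheorem}
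Let $\beta$ be a Pisot number of degree $d$ and norm $N(\beta)$, and let
\[
\delta=d+\frac{\log|N(\beta)|}{\log\beta}.
\]
Then $F_\beta$ is finitely generated, and there are constants $0<a<b$ such that
\[
an^\delta\leq\CLF(n)\leq bn^\delta
\]
for all large $n$.
\end{maintheorem}

For $F$ the exponent is $1+1=2$, which recovers the theorem of~\cite{BeMa}. For a Pisot unit it is the degree of $\beta$, and for $\beta=1+\sqrt3$ it is the transcendental number $2.689\ldots$. The exponents that occur are dense in $[2,\infty)$; see Corollary~\ref{cor:dense}. We also determine which algebraic slopes give polynomial growth.

\begin{dichotomy}
Let $P$ be a nontrivial group of positive algebraic numbers such that $F(P)$ is finitely generated. If $P$ is generated by a Pisot or Salem number, then the conjugator length function of $F(P)$ is bounded by a polynomial. Otherwise it grows at least exponentially.
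\end{dichotomy}

The proof in~\cite{BeMa} rests on strand diagrams and on the comparison between word length and the number of nodes. We have no such description of word length for general $\beta$. In its place we show that an element can be cut in two along an interval of fixed points at linear cost. The idea behind this is that the graph of germs at a point is hyperbolic, as in Nekrashevych's theory of hyperbolic groupoids~\cite{Nek}. We then build conjugators by transporting germs along orbits, following Brin and Squier~\cite{BrSq} and the stair algorithm of Kassabov and Matucci~\cite{KaMa}. The exponent $\delta$ comes from bounding the total time that orbits spend away from fixed points. For this we use a weighted form of Garsia's separation argument~\cite{Garsia}.

For the lower bounds we construct short elements that translate a fixed interval by a very small amount. Inserting a sharp corner at one end of this interval and its inverse at the other preserves the conjugacy class, but every conjugator has to repeat the corner at each step in between.

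We do not determine the exact growth for Salem numbers, and we prove no upper bound in the exponential case. We also do not consider finite presentability, or the analogs of $T$ and~$V$.

In Section~1 we represent affine maps by short words, and in Section~2 we prove the cutting estimate. Sections~3 and~4 contain the upper and lower bounds of the Main Theorem. The Dichotomy Theorem is proved in Section~5.

\section{Affine Maps and Zooming}

We compose maps from right to left. We write $X\lesssim Y$ or $X=O(Y)$ if $X\leq CY$, where $C$ depends only on the group and on fixed choices such as a generating set.

Fix $\beta>1$ and let $A=\Z[\beta,\beta^{-1}]$. Both $A$ and $(\beta-1)A$ are dense in $\R$. We use the following theorem of Bieri and Strebel~\cite[Theorem~A4.1]{BiSt}.

\begin{theorem}\label{thm:BS}
Let $a<b$ and $a'<b'$ be elements of $A$. There is an increasing piecewise-linear homeomorphism $[a,b]\to[a',b']$ with slopes in $\langle\beta\rangle$ and breakpoints in $A$ if and only if $(b'-a')-(b-a)\in(\beta-1)A$.
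\end{theorem}

Call an affine map $x\mapsto\beta^mx+c$ \newword{admissible} if $m\in\Z$ and $c\in(\beta-1)A$. By Theorem~\ref{thm:BS}, every affine piece of an element of $F_\beta$ is admissible. Conversely, if an admissible map sends a compact interval $K\subset(0,1)$ into $(0,1)$, then its restriction to $K$ extends to an element of $F_\beta$ that is the identity near $0$ and~$1$.

Until Section~\ref{sec:other}, we assume that $\beta$ is a Pisot number of degree $d$. Let $\cO=\Z[\beta]$, let $\sigma$ range over the $d-1$ embeddings $\Q(\beta)\to\mathbb{C}$ other than the inclusion, and put $|t|_*=\max_\sigma|\sigma t|$, with $|t|_*=0$ if $d=1$. The $d$ embeddings together identify $\cO$ with a lattice in $\R^d$, and
\begin{equation}\label{eq:norm}
|t|\prod_\sigma|\sigma t|\geq1\qquad\text{for all nonzero }t\in\cO.
\end{equation}
Let $\lambda=|\beta|_*<1$, define $\theta_\sigma>0$ by $|\sigma\beta|=\beta^{-\theta_\sigma}$, and let $\theta=\sum_\sigma\theta_\sigma$. Then $|N(\beta)|=\beta^{1-\theta}$, so $\theta\leq1$ and
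\begin{equation}\label{eq:delta}
\delta=d+1-\theta=2+\sum_\sigma(1-\theta_\sigma).
\end{equation}

Fix $0<\eta<1/(3\beta)$, and let $J=[\eta,1-\eta]$ and $\rho=\eta/2$. For $x\in[0,1]$ we choose an admissible map $\zeta_x(y)=\beta y+c_x$ as follows. Let $c_x=0$ if $x<\eta$, and $c_x=1-\beta$ if $x>1-\eta$. For $x\in J$, choose $c_x$ from a fixed finite set so that $\zeta_x(x)\in[1/3,2/3]$. Choose $z_x\in F_\beta$, also from a finite set, agreeing with $\zeta_x$ at all points within $\rho$ of $x$. If $x\geq\eta$, we take $z_x$ to be the identity near~$0$.

To \newword{zoom} at $x$, put $x_0=x$ and $x_{E+1}=\zeta_{x_E}(x_E)$, and let
\[
Z_x^E=z_{x_{E-1}}\cdots z_{x_1}z_{x_0}.
\]
Observe that $x_E\in J$ whenever $\beta^E\min(x,1-x)\geq\eta$. Choose an integer $D\geq0$ and a number $R>0$ so that $c_x\in\beta^{-D}\cO$ and $|c_x|_*\leq(1-\lambda)R/4$ for all $x$. Then within $\rho\beta^{-E}$ of $x$ we have
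\begin{equation}\label{eq:zoom}
Z_x^E(y)=\beta^Ey+c,\qquad\text{where }c\in(\beta-1)A\cap\beta^{-D}\cO\text{ and }|c|_*\leq R/4.
\end{equation}
Let $\cN$ be the finite set
\[
\cN=\{t\in(\beta-1)A\cap\beta^{-D}\cO \mid |t|<1\text{ and }|t|_*\leq R\}.
\]
For $t\in\cN$, choose $\tau_t\in F_\beta$ that is the identity near $0$ and $1$, and that agrees with translation by $t$ within $\rho$ of every $x$ for which $x,x+t\in J$. We take $\tau_0=1$.

\begin{definition}
A point $x\in\Q(\beta)\cap J$ is \newword{reduced} if $|x|_*\leq R/2$ and $(\beta^j-1)x\in\beta^{-D}\cO$ for some $j\geq1$. The points $0$ and $1$ are also considered reduced. The \newword{depth} $e(x)$ is the least $E$ for which $x_E$ is reduced, if there is one.
\end{definition}

Zooming preserves membership in $J$ and each of the two arithmetic conditions, so $x_E$ is reduced for all $E\geq e(x)$. Note also that
\begin{equation}\label{eq:denominator}
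t\in A\ \text{ and }\ (\beta^j-1)t\in\beta^{-D}\cO\quad\Longrightarrow\quad t\in\beta^{-D}\cO
\end{equation}
for $j\geq 1$, since $t=\beta^{ij}t-(\beta^{ij}-1)t$ and $\beta^{ij}t\in\cO$ for large~$i$. Hence the set $B$ of reduced points in $A\cap J$ is finite. For $a\in B$, choose $b_a^-,b_a^+\in F_\beta$, supported in $[a-\rho,a]$ and $[a,a+\rho]$ respectively, with slope $\beta$ on the corresponding side of~$a$.

\begin{lemma}\label{lem:realize}
Let $\alpha$ be an admissible map of slope $\beta^m$, and let $x$ and $y=\alpha(x)$ lie in $[0,1]$. Let $E,E'\geq0$ satisfy $E-E'=m$, and put $t=y_{E'}-x_E$. In each of the following cases $t\in\cN$, and the element $(Z_y^{E'})^{-1}\tau_tZ_x^E$ agrees with $\alpha$ within $\rho\beta^{-E}$ of~$x$.
\begin{enumerate}
\item Both $x_E$ and $y_{E'}$ lie in $J$, and $E$ is large enough in terms of $\alpha$ alone.
\item Both $x$ and $y$ lie in $(0,1)$, and $E\geq e(x)$ and $E'\geq e(y)$.
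\item Either $x=y=0$ or $x=y=1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $c$ and $c'$ be the constants in~\eqref{eq:zoom} for $Z_x^E$ and $Z_y^{E'}$. In zoomed coordinates, $\alpha$ becomes translation by
\begin{equation}\label{eq:t}
t=\beta^{E'}\alpha(0)+c'-c\in(\beta-1)A,
\end{equation}
so it suffices to show that $t\in\cN$. In case~(1) this follows from~\eqref{eq:t} and $\lambda<1$. In case~(2), $t$ is a difference of reduced points, so $|t|_*\leq R$ and~\eqref{eq:denominator} applies. In case~(3) we have $t=0$.
\end{proof}

The \newword{height} of $x\in A$ is the least $n\geq0$ such that $\beta^nx\in\cO$ and $|\beta^nx|_*\leq1$. A sum or difference of two numbers of height at most $n$ has height at most $n+O(1)$. Applying a fixed element of $F_\beta$ therefore increases height by $O(1)$. By~\eqref{eq:norm}, distinct numbers of height at most $n$ differ by at least $\beta^{-n-O(1)}$. Together with~\eqref{eq:zoom}, this shows that a point of $A\cap[0,1]$ of height $n$ has depth at most $n+O(1)$.

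\section{Cutting and Length}

If $u\in F_\beta$ fixes a point $a$, its \newword{left part} at $a$ agrees with $u$ on $[0,a]$ and is the identity on $[a,1]$. Its \newword{right part} is defined similarly. Both lie in $F_\beta$ if $a\in A$ or if $u$ is the identity near~$a$.

\begin{proposition}\label{prop:cut}
For every finite symmetric set $S\subset F_\beta$ there is a finite symmetric set $S'\subset F_\beta$ containing $S$ with the following property. If $u$ is a product of $n$ elements of $S$ and is the identity near $a\in(0,1)$, then the left part of $u$ at $a$ is a product of $O(n)$ elements of~$S'$.
\end{proposition}
\begin{proof}
Moving $a$ slightly, we may assume that $a\notin A$, so every element of $F_\beta$ is affine near each point of the orbit of $a$. For this proof only, carry out the constructions of Section~1 with $\eta$ so small that each element of $S$ is affine on $[0,\eta]$ and on $[1-\eta,1]$, and moves no point from one of these intervals to the other. The set $S'$ will consist of $S$, the $z_x$, the $\tau_t$, finitely many further elements specified below, and inverses. Let $\ell$ denote length with respect to~$S'$.

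A \emph{path} is a word $w=s_m\cdots s_1$ together with a starting point $y^0$ in the orbit of~$a$. It visits the points $y^i=s_i(y^{i-1})$. It is a \emph{loop} if $w$ is the identity near $y^0$. A \emph{decoration} of a loop is a sequence $r_0,\ldots,r_m$ in $F_\beta$ such that $r_i$ is the identity near $[0,y^i]$ and
\[
r_ms_m\cdots r_1s_1r_0
\]
is the identity on $[y^0,1]$. This product is then the left part of $w$ at $y^0$. Let $\cost(w)$ be the infimum of $\sum\ell(r_i)$ over all decorations. Cost is invariant under cyclic permutation, and the left part of $w$ has length at most $m+\cost(w)$.

Suppose that $w'$ is obtained from $w$ by replacing a subpath $p$, from $x$ to $y$, with a path $q$ that has the same germ at $x$. Let $v$ be the right part of $qp^{-1}$ at $y$. We claim that
\begin{equation}\label{eq:replace}
\cost(w)\leq\cost(w')+2|q|+\ell(v).
\end{equation}
Indeed, decorate $w'$, and let $\tilde q$ be the decorated version of $q$. Then $r=\tilde qq^{-1}v$ is the identity near $[0,y]$, and $rp$ agrees with $\tilde q$ on $[x,1]$. Substituting $rp$ for $\tilde q$ gives a decoration of $w$, which proves~\eqref{eq:replace}.

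If $p$ and $q$ are words of bounded length in $S$ and the $z_x^{\pm1}$ and $\tau_t$, there are only finitely many possibilities for $v$, because an element has finitely many maximal intervals of fixed points. We put these in $S'$. Each such \emph{bounded replacement} then costs $O(1)$.

Now let $w$ be the given loop at $a$. If it never visits $J$, then $u$ is affine on $[0,a]$ or on $[a,1]$, and its left part is $1$ or $u$. Otherwise we permute $w$ cyclically so that it starts in $J$, and proceed in two steps. By a \emph{move} we mean a zoom $z_x$ applied at $x\in J$, the reverse of such a zoom, or a translation $\tau_t$ applied at a point $x$ with $x,x+t\in J$.

\smallskip
\emph{Step 1: we replace $w$ by a loop of $O(n)$ moves.} Break $w$ into subpaths at its visits to $J$. Each subpath $p$, starting at $x$ say, is a single letter or an excursion into $(0,\eta)$ or $(1-\eta,1)$. An excursion into $(0,\eta)$ agrees near $[0,x]$ with $y\mapsto\beta^js(y)$, where $s\in S$ and $|j|=O(1)$. Similarly, an excursion into $(1-\eta,1)$ agrees near $[x,1]$ with one of finitely many maps. In all cases the germ of $p$ is given by one of finitely many admissible maps. By Lemma~\ref{lem:realize}(1), there is a path $q$ of $O(1)$ moves with the same germ.

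Moreover, either the left part or the right part of $qp^{-1}$ belongs to a fixed finite set, which we put in $S'$. Thus $\ell(v)\leq|p|+O(1)$ in~\eqref{eq:replace}, and replacing every $p$ by its $q$ costs $O(n)$ in total.

\smallskip
\emph{Step 2: every nonempty loop of moves can be shortened by a bounded replacement, after a cyclic permutation.} Choose $m\geq1$ so that $L=2m+2$ satisfies $\lambda^mL\leq1/2$. Suppose that the loop contains $L$ consecutive translations. Their sum $t$ has $|t|_*\leq LR$. By~\eqref{eq:t}, we can replace them with $m$ zooms, one translation, and $m$ reverse zooms, which is shorter.

Suppose there is no such run. If the loop consists of translations, it has length less than $L$ and we delete it. Otherwise, since its slope is $1$, it contains both zooms and reverse zooms. Cyclically it therefore contains a reverse zoom, followed by $j<L$ translations, followed by a zoom. One zoom turns a translation by $t\in\cN$ into a translation by $\beta t+c_{x+t}-c_x$, which is again in $\cN$. So these $j+2$ moves can be replaced by $j$ translations.

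\smallskip
After $O(n)$ bounded replacements the loop is empty. Hence $\cost(w)=O(n)$.
\end{proof}

\begin{corollary}\label{cor:fg}
The group $F_\beta$ is finitely generated.
\end{corollary}
\begin{proof}
Let $S$ consist of the elements $z_x$, $\tau_t$, $b_a^\pm$ and their inverses. Every germ of an element $k\in F_\beta$ is the germ of an element of $\langle S\rangle$. For affine germs this is Lemma~\ref{lem:realize}. At a breakpoint $x$, we correct the right-hand slope using a power of some $b_a^+$, conjugated by $Z_x^{e(x)}$. By compactness, there are $0=a_0<\cdots<a_s=1$ and $w_j\in\langle S\rangle$ such that $k=w_j$ near $[a_{j-1},a_j]$. Then $k=w_1v_1\cdots v_{s-1}$, where $v_j$ is the right part of $w_j^{-1}w_{j+1}$ at $a_j$. Thus $k\in\langle S'\rangle$.
\end{proof}

From now on $\ell$ denotes word length for a fixed finite symmetric generating set of $F_\beta$. By Proposition~\ref{prop:cut}, if $u$ is the identity near a point, then its left and right parts there have length $O(\ell(u))$.

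\begin{lemma}\label{lem:points}\quad
\begin{enumerate}
\item If $u$ fixes $p\in A\cap(0,1)$, then its left part at $p$ has length $O(\ell(u)+e(p))$.
\item Let $p<q$ and $p'<q'$ be points of $A\cap[0,1]$ of height $O(n)$. If some element of $F_\beta$ maps $p$ to $p'$ and $q$ to $q'$, then an element of length $O(n)$ does so.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $Z=Z_p^{e(p)}$, let $a=Z(p)\in B$, and let $b_\pm=Z^{-1}b_a^\pm Z$. The left and right slopes of $u$ at $p$ are $\beta^i$ and $\beta^j$, with $|i|,|j|\lesssim\ell(u)$. The element $u'=ub_-^{-i}b_+^{-j}$ is the identity near $p$. The left part of $u$ is the left part of $u'$ times $b_-^i$.

(2) If $x,y\in A\cap(0,1)$ have height $O(n)$ and lie in one orbit, then translation by $y-x$ is admissible. Lemma~\ref{lem:realize}(2) gives an element of length $O(n)$ taking $x$ to $y$. If $x,y\geq\eta$, this element is the identity on $[0,\eta']$, for a fixed $\eta'>0$. In particular, we may assume that $0<p=p'$ and $q,q'<1$.

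Let $Z$ and $a$ be as in part~(1), and suppose that $b_a^+$ is affine on $[a,a+\varepsilon_a]$. By Theorem~\ref{thm:BS}, we can fix $h_a\in F_\beta$ with $h_a(a)<\eta'$ and $h_a(a+\varepsilon_a)\geq\eta$. Both $Z(q)$ and $Z(q')$ exceed $a$ by at least $\beta^{-O(n)}$. So for some $m=O(n)$, the element $h=h_a(b_a^+)^mZ$ satisfies $h(p)<\eta'$ and $h(q),h(q')\geq\eta$. Take the element from the previous paragraph that maps $h(q)$ to $h(q')$, and conjugate it by~$h$.
\end{proof}

\section{An Upper Bound}

Write $f=s_n\cdots s_1$, where each $s_t$ is a generator or the identity, and let $f_t=s_t\cdots s_1$ for $0\leq t\leq n$. Subdivide $[0,1]$ at all points $f_t^{-1}(b)$, where $b$ is a breakpoint of a generator. We call the resulting $O(n)$ closed intervals the \newword{pieces} of~$f$. Their endpoints have height $O(n)$, so they have length at least $\beta^{-O(n)}$. Every $f_t$ is affine on every piece.

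For a piece $I$, let $I_t=f_t(I)$, and define
\[
M(I)=\sum_{t=0}^n|I_t|,\qquad M_\sigma(I)=\sum_{t=0}^n|I_t|^{\theta_\sigma},\qquad \omega(I)=1+n^{\delta-2}M(I)+\sum_\sigma M_\sigma(I).
\]
We call $\omega(I)$ the \newword{weight} of $I$. For each $t$, the $O(n)$ intervals $I_t$ have total length~$1$. Hence $\sum_IM(I)=n+1$, and H\"older's inequality gives $\sum_IM_\sigma(I)\lesssim n^{2-\theta_\sigma}$. By~\eqref{eq:delta},
\begin{equation}\label{eq:weights}
\sum_I\omega(I)\lesssim n^{\delta-1}.
\end{equation}
The weight of a piece bounds the time that an orbit spends in it.

\begin{lemma}\label{lem:transit}
Let $I$ be a piece on which $f$ is not the identity.
\begin{enumerate}
\item If $f$ has no fixed point in $I$, then each orbit of $f$ has $O(\omega(I))$ points in~$I$.
\item If $f$ fixes $p\in I$, then $e(p)\lesssim n$. Let $r_I$ be the minimum of $\rho\beta^{-e(p)}$ and the distances from $p$ to the endpoints of $I$ other than $p$. Then $r_I\geq\beta^{-O(n)}$, and each orbit has $O(\omega(I))$ points in $I$ at distance at least $r_I$ from~$p$.
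\end{enumerate}
\end{lemma}
\begin{proof}
On $I$, write $f_t(x)=\beta^{h_t}(x+v_t)$. Let $\kappa=h_n$ and $H=\max_th_t$, and let $\mu=\beta^H|I|=\max_t|I_t|\leq1$. Each difference $v_t-v_{t-1}$ is $\beta^{-h_t}$ times the constant term of an affine piece of $s_t$. An endpoint $b$ of $I$ equals $\beta^{-h_t}b'-v_t$ for some $t$, where $b'$ is $0$, $1$, or a breakpoint of a generator. Thus each of $v_n$, $b$, and $b+v_n$ has the form $z=\sum_ta_t\beta^{-h_t}$, with the $a_t$ in a fixed finite subset of $A$. There is therefore a constant $D'$ such that, for these $z$ and all $E\geq H+D'$,
\begin{equation}\label{eq:sums}
\beta^Ez\in\cO\qquad\text{and}\qquad|\sigma(\beta^Ez)|\lesssim\sum_t\beta^{-\theta_\sigma(E-h_t)}=(\beta^E|I|)^{-\theta_\sigma}M_\sigma(I).
\end{equation}

Let $b$ be an endpoint with $f(b)\neq b$, and let $\nu=\min(\kappa,0)$. In the expression
\[
\beta^{-\nu}\bigl(f(b)-b\bigr)=\beta^{\kappa-\nu}(b+v_n)-\beta^{-\nu}b
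\]
the powers of $\beta$ are nonnegative, so this number also satisfies~\eqref{eq:sums}. Take $E=H+D'$ and apply~\eqref{eq:norm}. Since $M_\sigma(I)\leq(n+1)^{1-\theta_\sigma}M(I)^{\theta_\sigma}$ and $\mu\leq M(I)$, we obtain
\begin{equation}\label{eq:displacement}
\frac{\min(|I|,|f(I)|)}{|f(b)-b|}=\frac{\beta^\nu|I|}{|f(b)-b|}\lesssim\mu^{1-\theta}\prod_\sigma M_\sigma(I)\lesssim n^{\delta-2}M(I)\leq\omega(I).
\end{equation}

(1) The minimum $\Delta$ of $|f(x)-x|$ on $I$ is attained at an endpoint. If an orbit has $j$ points in $I$, then $(j-1)\Delta$ is at most $|I|$ and at most $|f(I)|$. Now use~\eqref{eq:displacement}.

(2) Here $\kappa\neq0$. We claim that, for some constant $C$,
\begin{equation}\label{eq:depth}
\beta^{e(p)}|I|\lesssim\beta^{|\kappa|}\omega(I)^C.
\end{equation}
This is clear if $p$ is $0$ or $1$, so assume otherwise. The number $(\beta^{|\kappa|}-1)p$ equals $-\beta^\kappa v_n$ if $\kappa>0$ and $v_n$ if $\kappa<0$, so it satisfies~\eqref{eq:sums}. Also $1-\lambda\leq|\sigma(\beta^{|\kappa|}-1)|\leq2$. Let $E$ be least such that $\beta^E|I|\geq C\omega(I)^C$. If $C$ is large, then $E\geq H+D'$ and $|\beta^Ep|_*\leq R/4$. By~\eqref{eq:zoom},
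\[
|p_E|_*\leq R/2\qquad\text{and}\qquad(\beta^{|\kappa|}-1)p_E\in\beta^{-D}\cO.
\]
Thus $(\beta^{|\kappa|}-1)p_E$ and $(\beta^{|\kappa|}-1)(1-p_E)$ are nonzero elements of $\beta^{-D}\cO$ on which $|\cdot|_*$ is bounded. By~\eqref{eq:norm}, $\min(p_E,1-p_E)\gtrsim\beta^{-|\kappa|}$. After $|\kappa|+O(1)$ further zooms the point lies in $J$, and is therefore reduced. This proves~\eqref{eq:depth}, and hence $e(p)\lesssim n$.

For an endpoint $b\neq p$ we have $|f(b)-b|\leq\beta^{|\kappa|}|b-p|$. So~\eqref{eq:displacement} and~\eqref{eq:depth} give $|I|/r_I\lesssim\beta^{2|\kappa|}\omega(I)^C$, and in particular $r_I\geq\beta^{-O(n)}$. On $I$, the map $f$ multiplies distances to $p$ by $\beta^\kappa$. The number of orbit points in question is therefore at most $1+|\kappa|^{-1}\log_\beta(|I|/r_I)\lesssim\omega(I)$.
\end{proof}

Now let $f$ and $g$ have length at most $n$, and fix any $k\in F_\beta$ with $kf=gk$. A \newword{bump} of $f$ is a component of the set of points moved by $f$. If $U$ is a bump of $f$, then $k(U)$ is a bump of $g$. Let $\Omega(U)$ be the total weight of the pieces of $f$ that meet $U$ and the pieces of $g$ that meet $k(U)$. A piece meets at most two bumps, so by~\eqref{eq:weights},
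\begin{equation}\label{eq:bumps}
\sum_U\Omega(U)\lesssim n^{\delta-1}.
\end{equation}

Let $p$ be an endpoint of $U$. Let $I$ be the piece of $f$ that contains $p$ and meets $U$, and let $I'$ be the piece of $g$ that contains $k(p)$ and meets $k(U)$. The slopes of $f$ on $I$ and of $g$ on $I'$ are equal, say to $\beta^\kappa$. There is a unique integer $i$ for which the slope $\beta^m$ of $kf^i$ at $p$, on the side of $U$, satisfies
\begin{equation}\label{eq:offset}
\beta^{-|\kappa|}r_I<\beta^{-m}r_{I'}\leq r_I.
\end{equation}
We call $i$ the \newword{offset} of $U$ at $p$. If $p\notin A$, then $p$ is interior to $I$, the point $k(p)$ is interior to $I'$, and $k$ is affine near $p$. In this case there are bumps on both sides of $p$, and they have the same offset at~$p$.

\begin{lemma}\label{lem:bump}
Let $U=(p,q)$ be a bump of $f$, with offsets $i$ at $p$ and $j$ at $q$. Then $|i-j|\lesssim\Omega(U)$, and some element of length $O(n\,\Omega(U))$ agrees with $kf^i$ on $[p,q]$.
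\end{lemma}
\begin{proof}
Let $\varphi$ be whichever of $f^{\pm1}$ moves the points of $U$ to the right, and let $\psi=k\varphi k^{-1}=g^{\pm1}$. Say that $x,y\in U$ are \emph{within $t$ steps} if $\varphi^{-t}(x)\leq y\leq\varphi^t(x)$.

Use the notation of~\eqref{eq:offset}. Put $u=p+r_I$ and $u'=k(p)+r_{I'}$, and let $\alpha$ be the admissible map that agrees with $kf^i$ just to the right of $p$. The point $x^*=\alpha^{-1}(u')$ lies in $(\varphi^{-1}(u),u]$. The maps $\varphi^{-1}$ on $[p,u]$ and $\psi^{-1}$ on $[k(p),u']$ are affine contractions with the same ratio. So for $x\in[p,x^*]$ and large $t$,
\[
\psi^{-t}\alpha(x)=\alpha\varphi^{-t}(x)=kf^i\varphi^{-t}(x)=\psi^{-t}kf^i(x).
\]
Hence $kf^i=\alpha$ on $[p,x^*]$. Apply Lemma~\ref{lem:realize} to $\alpha$ at $p$, with
\[
E=\max\bigl(e(p),\,e(k(p))+m\bigr).
\]
By Lemma~\ref{lem:transit} and~\eqref{eq:offset}, both $|m|$ and $E$ are $O(n)$, and $x^*-p\leq\rho\beta^{-E}$. We obtain an element $w_p$ of length $O(n)$ that agrees with $kf^i$ on $[p,x^*]$.

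In the same way at $q$ we obtain points $v\in U$ and $v'\in k(U)$, a point $y^*=(kf^j)^{-1}(v')$ within one step of $v$, and an element $w_q$ of length $O(n)$ that agrees with $kf^j$ on $[y^*,q]$.

By Lemma~\ref{lem:transit} for $f$, the points $u$ and $v$ are within $O(\Omega(U))$ steps, and hence so are $x^*$ and $y^*$. By the same lemma for $g$, so are the points $(kf^i)^{-1}(u')=x^*$ and $(kf^i)^{-1}(v')=f^{j-i}(y^*)$. Therefore $|i-j|\lesssim\Omega(U)$.

Finally, $kf^i$ agrees with $w=\psi^tw_p\varphi^{-t}$ on $[p,\varphi^t(x^*)]$, and with $w'=w_qf^{i-j}$ on $[f^{j-i}(y^*),q]$. For some $t\lesssim\Omega(U)$ these intervals have a common interior point $a$. The required element is $w$ times the right part of $w^{-1}w'$ at $a$. Its length is $O(n\,\Omega(U))$ by Proposition~\ref{prop:cut}.
\end{proof}

\begin{theorem}\label{thm:upper}
If $f,g\in F_\beta$ are conjugate and have length at most $n$, then $\cd(f,g)\lesssim n^\delta$.
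\end{theorem}
\begin{proof}
Let $0=p_0<\cdots<p_s=1$ consist of $0$, $1$, and the endpoints of the bumps of $f$. Then $s\lesssim n$. If $U_j=(p_{j-1},p_j)$ is a bump, let $W_j$ be the element given by Lemma~\ref{lem:bump}. Otherwise $[p_{j-1},p_j]$ is a maximal interval fixed by $f$. Its endpoints and their images under $k$ are endpoints of pieces, so Lemma~\ref{lem:points}(2) gives an element $W_j$ of length $O(n)$ that agrees with $k$ at $p_{j-1}$ and $p_j$. In both cases $W_jf=gW_j$ on $[p_{j-1},p_j]$.

For $0<j<s$ define $m_j$ as follows. If $p_j\in A$, let $m_j=0$. If $p_j\notin A$, let $m_j$ be the offset of $U_j$ at $p_{j-1}$ minus its offset at $p_j$, so that $|m_j|\lesssim\Omega(U_j)$. The element
\[
(W_{j+1}f^{m_j})^{-1}W_j
\]
fixes $p_j$. If $p_j\notin A$ it is the identity near $p_j$, since the two offsets at $p_j$ agree and all elements of $F_\beta$ are affine there. Let $Y_j$ be its left part at $p_j$. By Proposition~\ref{prop:cut} or Lemma~\ref{lem:points}(1),
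\[
\ell(Y_j)\lesssim\ell(W_j)+\ell(W_{j+1})+n|m_j|+n.
\]

Put $X_s=W_s$ and $X_j=X_{j+1}f^{m_j}Y_j$. By downward induction, $X_j=W_j$ on $[0,p_j]$. On $[p_j,1]$ we have $X_j=X_{j+1}f^{m_j}$, so a second induction shows that $X_jf=gX_j$ on $[p_{j-1},1]$. Thus $X_1$ is a conjugator, and by~\eqref{eq:bumps},
\[
\ell(X_1)\lesssim\sum_j\bigl(\ell(W_j)+n|m_j|+n\bigr)\lesssim n^2+n\sum_U\Omega(U)\lesssim n^\delta.\qedhere
\]
\end{proof}

\section{A Lower Bound}\label{sec:lower}

For a piecewise-linear homeomorphism $h$ of $[0,1]$, define the \newword{jump} of $h$ at $x\in(0,1)$ by $\partial h(x)=\log\bigl(h'_+(x)/h'_-(x)\bigr)$, and let $\|h\|=\sum_x|\partial h(x)|$. The chain rule gives $\partial(gh)(x)=\partial g(h(x))+\partial h(x)$. Hence $\|h\|\lesssim\ell(h)$ in any finitely generated group of such homeomorphisms. The next proposition bounds all conjugators at once, so we will not need to compute centralizers.

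\begin{proposition}\label{prop:corner}
Let $\tau$ and $u$ be increasing piecewise-linear homeomorphisms of $[0,1]$. Suppose that $\tau$ is translation by $\varepsilon>0$ on $[a,a+(K+1)\varepsilon]$, where $K\geq1$ is an integer, and that $u$ is supported in a compact subset of $[a,a+\varepsilon)$. Let $u_i=\tau^iu\tau^{-i}$ and $g=\tau u_0u_K^{-1}$. Then $g$ is conjugate to $\tau$ in $\langle\tau,u\rangle$, and every increasing piecewise-linear $h$ with $hg=\tau h$ satisfies
\[
\|h\|\geq K\bigl(|\partial u(a)|-2\|\tau\|\bigr).
\]
\end{proposition}
\begin{proof}
The elements $u_0,\ldots,u_K$ have disjoint supports, so $k=u_1\cdots u_K$ satisfies $k\tau k^{-1}=g$. Let $a_i=\tau^i(a)$ for $i\in\Z$. These points are distinct and are fixed by $u_0$ and $u_K$, so they form an orbit of $g$. The equation $hg=\tau h$ gives
\[
\partial h(a_{i+1})-\partial h(a_i)=\partial\tau(h(a_i))-\partial g(a_i).
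\]
For $i<K$ we have $\partial g(a_i)=\partial\tau(a_i)$, except for an extra term $\partial u(a)$ at $i=0$. Also $\partial h(a_i)=0$ for all sufficiently negative $i$. Summing gives $|\partial h(a_j)|\geq|\partial u(a)|-2\|\tau\|$ for $1\leq j\leq K$.
\end{proof}

To construct $\tau$ it is convenient to rescale. After conjugating by $x\mapsto\beta^L(x-\beta^{-1})$ for a large fixed $L$, we may regard $F_\beta$ as acting on an interval containing any prescribed bounded subset of $\R$. Any finite list of admissible maps can then be imitated on any prescribed bounded interval by elements of the group. We write $T_y(x)=x+y$ and $Q(x)=\beta x$.

\begin{lemma}\label{lem:slow}
There is an interval $[a,a']\subset(0,1)$ with $a\in A$ such that, for every $n\geq2$, some element of length $O(n)$ translates $[a,a']$ by a number $\varepsilon$ of height $O(\log n)$ with $0<\varepsilon\lesssim n^{1-\delta}$.
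\end{lemma}
\begin{proof}
We work in the rescaled coordinates. For $i\geq0$, let $H_i$ be the homeomorphism of $\R$ that is the identity on $(-\infty,0]$, has slope $\beta$ on $[0,\beta^{-i}]$, and has slope $1$ afterwards. For positive $y\in(\beta-1)A$, let
\[
C_i(y)=H_iT_yH_i^{-1}T_y^{-1}.
\]
This map is supported in $[0,y+\beta]$, and it translates $[1,y]$ by $(\beta-1)\beta^{-i}$. We have
\begin{equation}\label{eq:recursion}
C_i(y+y')=C_i(y)\cdot T_yC_i(y')T_y^{-1}\qquad\text{and}\qquad C_i(y)=Q^{-1}C_{i-1}(\beta y)Q.
\end{equation}

Let $Y$ be the finite set of numbers $(\beta-1)z$, where $z\in\cO$, $0<z\leq1$, and $|z|_*\leq\beta/(1-\lambda)$. Splitting $\beta z$ into its integer and fractional parts shows that $\beta y$ is a sum of elements of $Y$ for each $y\in Y$. By~\eqref{eq:recursion}, the numbers $L_i=\max_{y\in Y}\ell(C_i(y))/y$ satisfy $L_i\leq\beta L_{i-1}+O(1)$. Hence $L_i\lesssim\beta^i$. Fix an integer multiple $y^*$ of $\beta-1$ with $y^*>2+|N(\beta)|$. Then $\ell(C_i(y^*))\lesssim\beta^i$.

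Choose $m$ with $\beta^m\leq n<\beta^{m+1}$. The covolume of the lattice $\beta^{-m}\cO$ is a constant times $|N(\beta)|^{-m}$. By Minkowski's theorem, this lattice contains an element $t$ with
\[
|t|_*\leq n\qquad\text{and}\qquad0<t\lesssim n^{1-d}|N(\beta)|^{-m}\lesssim n^{1-\delta}.
\]
Since $\cO/\beta\cO=\Z/N(\beta)\Z$, we can write
\[
t=t'+\sum_{i=1}^ma_i\beta^{-i},\qquad t'\in\cO,\quad a_i\in\Z,\quad0\leq a_i<|N(\beta)|.
\]
Here $|t'|\lesssim1$ and $|t'|_*\lesssim n$, because $\theta_\sigma\leq1$. So $t'$ is a sum of $O(n)$ terms from $\{\pm1,\pm\beta,\ldots,\pm\beta^{d-1}\}$. We order these terms so that the partial sums are bounded, by choosing a term of sign opposite to the current sum whenever one remains.

Now apply $\prod_iC_i(y^*)^{a_i}$, followed by elements imitating the translations by $\beta-1$ times each of these terms. The product has length $O(n)$ and translates $[1,2]$ by $(\beta-1)t$. This number has height $O(\log n)$, and undoing the rescaling completes the proof.
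\end{proof}

\begin{theorem}\label{thm:lower}
The conjugator length function of $F_\beta$ satisfies $\CLF(n)\gtrsim n^\delta$ for all large~$n$.
\end{theorem}
\begin{proof}
Let $\tau$ and $\varepsilon$ be given by Lemma~\ref{lem:slow}, and let $K=\lfloor(a'-a)/\varepsilon\rfloor-1$. Then $K\gtrsim n^{\delta-1}$. The bound on the height of $\varepsilon$ shows that $\varepsilon\geq n^{-O(1)}$, so $a+K\varepsilon$ has height $O(\log n)$. Choose $E=O(\log n)$ such that $E\geq e(a)$, $E\geq e(a+K\varepsilon)$, and $\rho\beta^{-E}<\varepsilon$. Let
\[
u=(Z_a^E)^{-1}(b_{a_E}^+)^jZ_a^E,
\]
where $j=O(n)$ satisfies $j\log\beta\geq2\|\tau\|+n$.

The element $u$ has length $O(n)$, is supported in $[a,a+\rho\beta^{-E}]$, and has jump $j\log\beta$ at $a$. By Lemma~\ref{lem:realize}(2), some element $w$ of length $O(\log n)$ translates this interval by $K\varepsilon$. Hence $u_K=wuw^{-1}$ has length $O(n)$, and so does $g=\tau uu_K^{-1}$. Proposition~\ref{prop:corner} gives $\cd(g,\tau)\gtrsim Kn\gtrsim n^\delta$.
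\end{proof}

Together with Corollary~\ref{cor:fg} and Theorem~\ref{thm:upper}, this proves the Main Theorem.

\begin{corollary}\label{cor:dense}
The exponents in the Main Theorem include every integer $d\geq2$ and are dense in $[2,\infty)$. If $\beta$ is irrational and is not a unit, then $\delta$ is transcendental.
\end{corollary}
\begin{proof}
Let $d\geq2$, and let $a,b$ be integers with $1\leq b\leq a-2$. By Rouch\'e's theorem, $x^d-ax^{d-1}-b$ has $d-1$ roots in the open unit disk. It is therefore irreducible, and its remaining root is a Pisot number $\beta\in(a,a+1)$. For this root $\delta=d+\log b/\log\beta$. These values include $d$ and are dense in $[d,d+1]$.

If $\beta$ is irrational, no positive power of $\beta$ is an integer, since $\beta$ has a conjugate in the open unit disk. For a non-unit, $\log|N(\beta)|/\log\beta$ is thus irrational, and the Gelfond--Schneider theorem applies.
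\end{proof}

\section{Other Slopes}\label{sec:other}

We now drop the assumption that $\beta$ is a Pisot number.

\begin{theorem}\label{thm:exponential}
Let $\beta>1$ be an algebraic number that is neither Pisot nor Salem. Let $G$ be any finitely generated group of increasing piecewise-linear homeomorphisms of $[0,1]$ that contains $F_\beta$. Then the conjugator length function of $G$ grows at least exponentially.
\end{theorem}
\begin{proof}
Let $\Sigma$ be the set of embeddings $\sigma$ of $\Q(\beta)$ with $|\sigma\beta|\leq1$. We claim that there is $\xi\in\Z[\beta]$ with $0<\xi<1/2$ and $|\sigma\xi|<1/2$ for all $\sigma\in\Sigma$. If $\beta$ has a second conjugate outside the closed unit disk, this follows from Minkowski's theorem. Otherwise $\beta$ is not an algebraic integer. Then $\Z[\beta]$ is not finitely generated as a group, so its image under all the embeddings together is not discrete, and the claim follows again.

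The subgroup $\beta\Z[\beta]$ has finite index in $\Z[\beta]$. Its image under the embeddings in $\Sigma$ is dense in the real vector space that it spans. Indeed, a character of that space that vanishes on the image is given by pairing with an element of $\Q(\beta)$ under the trace form. This element is zero in the omitted real coordinate, and hence is zero. It follows by compactness that there is a finite set $\mathcal{D}\subset\Z[\beta]$ with the following property. If $t\in\Z[\beta]$ satisfies $|\sigma t|\leq1$ for all $\sigma\in\Sigma$, then for some $c\in\mathcal{D}$ the number $(t-c)/\beta$ lies in $\Z[\beta]$ and satisfies the same inequalities.

Let $t_0$ be $\xi^n$ or $(2\xi)^n$, and define $t_{j+1}=(t_j-c_j)/\beta$ in this way. The real numbers $t_j$ are bounded independently of $n$. For some $m=O(n)$, all conjugates of $t_m$ are bounded, and $t_m\in\Z[\beta]\cap\beta^C\Z[\beta^{-1}]$ for a constant $C$. This intersection lies in a fixed fractional ideal, because at every prime either $\beta$ or $\beta^{-1}$ is integral. Hence $t_m$ belongs to a fixed finite set.

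Work in the rescaled coordinates of Section~\ref{sec:lower}. The identity
\[
T_{(\beta-1)t_j}=T_{(\beta-1)c_j}\,Q\,T_{(\beta-1)t_{j+1}}\,Q^{-1}
\]
expresses $T_{(\beta-1)t_0}$ as a product of $O(n)$ admissible maps from a finite list. The successive images of $[0,2\beta]$ stay in a fixed bounded interval. So there are $\tau,w\in F_\beta$, of length $O(n)$ in $G$, that translate $[0,2\beta]$ by $\varepsilon=(\beta-1)\xi^n$ and by $K\varepsilon$ respectively, where $K=2^n$.

Fix $v\in F_\beta$ supported in $[0,1]$ with right-hand slope $\beta$ at $0$. Let $u=Q^{-i}v^jQ^i$, where $i,j=O(n)$ satisfy $\beta^{-i}<\varepsilon$ and $j\log\beta\geq2\|\tau\|+1$. Both $u$ and $u_K=wuw^{-1}$ have length $O(n)$. Proposition~\ref{prop:corner} now gives conjugate elements of length $O(n)$ whose conjugator distance is at least a constant times $2^n$.
\end{proof}

For Salem numbers we need one consequence of Baker's theorem on linear forms in logarithms~\cite[Theorem~3.1]{Baker}. If $\gamma$ is an algebraic number of modulus $1$ that is not a root of unity, then there is a constant $C$ such that $|\gamma^j-1|\geq(2j)^{-C}$ for all $j\geq1$.

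\begin{theorem}\label{thm:salem}
If $\beta$ is a Salem number, then $F_\beta$ is finitely generated and its conjugator length function is bounded by a polynomial.
\end{theorem}
\begin{proof}
Here $\beta$ is a unit, so $A=\cO$ and we take $D=0$. One conjugate of $\beta$ is $\beta^{-1}$, and the rest lie on the unit circle and are not roots of unity. Define zooming as before. The constant in~\eqref{eq:zoom} now satisfies only $|c|_*\lesssim E$, so we must allow products of several translations.

\smallskip
\emph{Translations.} For $x\in J$, let $X_x=\{t\in(\beta-1)\cO\mid x+t\in J\}$, viewed in $\R^{d-1}$ through the embeddings $\sigma$. This set is $R_0$-dense for the norm $|\cdot|_*$, with $R_0$ independent of $x$. To see this, approximate any point of $\{0\}\times\R^{d-1}$ by a point $t$ of the lattice $(\beta-1)\cO$, and then add one of finitely many lattice elements to bring $x+t$ into $J$. Define $\cN$ and the $\tau_t$ using $R=2R_0+1$.

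Approximating a line segment by points of $X_x$ shows that translation by $t\in X_x$ is realized, within $\rho$ of $x$, by $O(1+|t|_*)$ translation moves. Thus Lemma~\ref{lem:realize} holds whenever $x_E,y_{E'}\in J$, with such a product in place of $\tau_t$. Similarly, a loop of $m$ translation moves is a polygon in $\R^{d-1}$, which bounds a disk made of $O(m^2)$ triangles of diameter at most $1$. Approximating their vertices shows that $O(m^2)$ bounded replacements make the loop empty.

\smallskip
\emph{Cutting.} Step~1 in the proof of Proposition~\ref{prop:cut} is unchanged. In place of Step~2, find a reverse zoom, a run of translations, and a zoom. Move the zoom past the run, one translation at a time, and cancel it. Then straighten the resulting maximal run, with sum $t$, to have length $O(1+|t|_*)$.

Since $|\beta|_*=1$, this operation increases the total of $|t|_*$ over all maximal runs by $O(1)$. The total therefore stays $O(n)$, as does the length of each run. So each operation costs $O(n^2)$, and after $O(n)$ of them only translations remain. Thus Proposition~\ref{prop:cut} holds with $O(n^3)$ in place of $O(n)$.

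Let $B\subset A\cap J$ be a set of representatives for the finite ring $A/(\beta-1)A$. A point of $A\cap(0,1)$ is now carried into $B$ by realizing an admissible translation, in place of zooming. The proof of Corollary~\ref{cor:fg} then shows that $F_\beta$ is finitely generated.

\smallskip
\emph{Depth.} For $x\in\Q(\beta)\cap(0,1)$, redefine $e(x)$ to be the least integer $q\geq1$ such that $\beta^q\min(x,1-x)\geq\eta$ and $|\beta^qx|_*\leq q$. For $E\geq e(x)$ we have $x_E\in J$ and $|x_E|_*\lesssim E$. Hence the element in Lemma~\ref{lem:realize}(2) still has length $O(E+E')$.

Consider the image of a fixed point of $A\cap(0,1)$ under a word of length $m$. Its conjugates are $O(m)$ at the embeddings with $|\sigma\beta|=1$, and $\beta^{O(m)}$ at the remaining one. By~\eqref{eq:norm}, distinct such points are at least $\beta^{-O(m)}$ apart, and they have depth $O(m)$. These facts replace the use of height in Lemma~\ref{lem:points}(2), so the two applications of that lemma in Theorem~\ref{thm:upper} have polynomial cost.

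Now let $p\in(0,1)$ be a fixed point as in Lemma~\ref{lem:transit}(2). Its distance from $0$ and $1$ is at least $\beta^{-O(n)}$, since $f$ is affine on end intervals of that length. Since $(\beta^{|\kappa|}-1)p$ is $v_n$ or $-\beta^\kappa v_n$, Baker's estimate gives $|\sigma p|\leq n^{O(1)}$ whenever $|\sigma\beta|=1$. The remaining conjugate of $p$ is $\beta^{O(n)}$. Hence $e(p)\leq n^{O(1)}$.

\smallskip
\emph{Conclusion.} The proof of~\eqref{eq:displacement} is valid with $\theta_\sigma\in\{0,1\}$ and $\delta=d$. Together with the bound on $e(p)$, it shows that $\log(1/r_I)$ and the numbers of orbit points in Lemma~\ref{lem:transit} are at most $n^{O(1)}$. The constructions in Lemma~\ref{lem:bump} and Theorem~\ref{thm:upper} can now be repeated. They nest only two cuts, one to form $W_j$ and one to form $Y_j$, so the resulting conjugator has polynomial length.
\end{proof}

\begin{proof}[Proof of the Dichotomy Theorem]
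If $P$ is cyclic, apply Theorems~\ref{thm:upper}, \ref{thm:exponential}, and~\ref{thm:salem}. Suppose that $P$ is not cyclic, so that it is dense in the positive reals. The slope at $0$ maps $F(P)$ onto $P$, so $P$ is finitely generated and lies in a number field. There are only finitely many Pisot or Salem numbers of bounded degree in $(1,2)$, since their minimal polynomials have bounded coefficients. Hence some $\beta\in P\cap(1,2)$ is neither, and Theorem~\ref{thm:exponential} applies to $F_\beta\leq F(P)$.
\end{proof}

\end{document}
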